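\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\frakB}{{\mathfrak B}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\usepackage{hyperref}

\begin{document}

\title[Dimension of the moduli space of algebras]{The dimension of the moduli space of commutative algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
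\subjclass[2020]{Primary 14D20; Secondary 13E10, 13M05, 14C05}

\begin{abstract}
Over every field, the moduli space of commutative rank-$n$ algebras with an ordered basis has dimension within $2n^2$ of $\frac{2}{27}n^3$. This sharpens a theorem of Poonen, in which the error term is $O(n^{8/3})$. The proof of the upper bound adjoins arbitrary minimal generators to an ideal one at a time, and estimates the resulting number of parameters by the inequality of arithmetic and geometric means. The same argument shows that there are $p^{\frac{2}{27}n^3+O(n^2)}$ commutative rings of order $p^n$. With one more lemma, it gives the dimension of the Hilbert scheme of $n$ points in $d$-space to within $O(n^{5/2})$, for all $d$.
\end{abstract}

\maketitle

\section{Based algebras and their moduli}
\label{S:moduli}

Throughout, rings and algebras are commutative, associative and unital, $k$ is a field, and $n$ is a positive integer. Every implied constant is absolute.

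A \defi{based algebra} of rank $n$ over $k$ is a $k$-algebra together with an ordered basis $b_1,\ldots,b_n$. It is described by the coordinates of the products $b_ib_j$ and of the element $1$. The algebra axioms are polynomial equations in these coordinates, so they define a closed subscheme $\frakB_{n,k}$ of $\Aff_k^{n^3+n}$, the \defi{moduli space of based rank-$n$ algebras}. We regard its $k$-points as the algebra structures on the vector space $k^n$. The group $\GL_n$ acts by change of basis, and the orbits of $\GL_n(k)$ on the $k$-points are the isomorphism classes of rank-$n$ algebras.

Poonen \cite[Theorem~10.10]{Poonen} proved that $\dim \frakB_{n,k} = \frac{2}{27}n^3+O(n^{8/3})$, uniformly in $k$. We will show in Theorem~\ref{T:main} that, for all $n$ and $k$,
\[
  \frac{2}{27}n^3-\frac13 n^2 \;\le\; \dim \frakB_{n,k} \;\le\; \frac{2}{27}n^3+2n^2 .
\]
The whole proof is in Sections \ref{S:lower} and~\ref{S:upper}. Sections \ref{S:rings} and~\ref{S:Hilbert} recover and strengthen Poonen's applications to finite rings and to Hilbert schemes.

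\begin{remark}
The constant $2/27$ goes back to the enumeration of $p$-groups by Higman \cite{Higman} and Sims \cite{Sims}. Neretin \cite{Neretin} adapted their method to Lie algebras and announced the estimate for commutative algebras. Poonen's proof also follows Sims. For a local algebra with maximal ideal $\mm$, it selects a smallest subspace of $\mm/\mm^2$ whose products span $\mm^2/\mm^3$, and counts the bilinear maps over $\F_q$ for which this subspace has a given dimension. It then constructs a special monomial basis, maximizes a cubic function of several variables, and passes to dimensions by the Lang--Weil bounds. Blackburn and McLean \cite{BM} combined Sims's method with an idea of Newman and Seeley to count commutative rings of order $p^n$ with an error $O(n^{5/2})$ in the exponent.

Li and Qiao \cite{LQ} and Su and Xia \cite{SX} have recently obtained much more precise counts of $p$-groups, again building on Sims's method. The paper \cite{LQ} also announces, with proofs to appear separately, an asymptotic formula for the number of commutative rings of order $p^n$. For fixed $p$, that formula is finer than our Theorem~\ref{T:rings}.

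The proof of Theorem~\ref{T:main} uses no result of these papers. It needs no special choice of generators, no version of Sims's count of bilinear maps, and no passage through finite fields.
\end{remark}

\section{Dimension: the lower bound}
\label{S:lower}

The lower bound comes from the familiar local algebras with $\mm^3=0$, the analogues of Higman's groups. A more precise count of them is in \cite[\S9]{Poonen}.

Write $n=1+e+r$ with $e,r \ge 0$. For a symmetric bilinear map $\beta\colon k^e\times k^e\to k^r$, let $A_\beta$ be $k\oplus k^e\oplus k^r$ with the multiplication
\[
  (a,v,z)(a',v',z') := \bigl(aa',\; av'+a'v,\; az'+a'z+\beta(v,v')\bigr).
\]
This is commutative and unital. It is associative because any product of three elements of $k^e\oplus k^r$ is zero.

\begin{lemma}
\label{L:lower}
The algebras $A_\beta$ form an affine space of dimension $re(e+1)/2$ inside $\frakB_{n,k}$. For $e=\lfloor 2n/3\rfloor$, this dimension is at least $\frac{2}{27}n^3-\frac13n^2$.
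\end{lemma}

\begin{proof}
The coefficients of $\beta$ are structure constants of $A_\beta$, and the remaining coordinates do not depend on $\beta$. This gives the first statement. The second is trivial for $n\le 2$, and for $n\ge3$ we have
\[
  r\cdot e\cdot\frac{e+1}{2} \ge \Bigl(\frac n3-1\Bigr)\Bigl(\frac{2n}{3}-1\Bigr)\frac n3 \ge \frac{2}{27}n^3-\frac13n^2. \qedhere
\]
\end{proof}

\section{Dimension: the upper bound}
\label{S:upper}

Let $x_1,\ldots,x_e$ generate the maximal ideal $\mm$ of a local algebra, and let $I_j=(x_1,\ldots,x_j)$. We describe multiplication by $x_1$, then by $x_2$, and so on. At step $j$, it is enough to give the products of $x_j$ with a basis of a complement of $I_{j-1}$ in $\mm$, and these products lie in $\mm I_j$. So if the ideals are large there are few products to give, and if they are small each product has few coordinates.

\subsection{Recovering the multiplication}

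We allow a general base ring here for the sake of Section~\ref{S:rings}.

\begin{lemma}
\label{L:determined}
Let $A$ be an algebra over a ring $\Lambda$, generated by nilpotent elements $x_1,\ldots,x_e$. Let $I_j$ be the ideal $(x_1,\ldots,x_j)$, with $I_0=0$. For $1\le j\le e$, let $S_j\subseteq A$ be a set that together with $1$ spans the $\Lambda$-module $A/I_{j-1}$. Suppose that $*$ is a second $\Lambda$-algebra multiplication on the module $A$, with the same identity, such that
\[
  x_j*v=x_jv \qquad\text{for all $j$ and all $v\in S_j$.}
\]
Then the two multiplications are equal.
\end{lemma}

\begin{proof}
We show by induction on $j$ that the linear map $D_j(a):=x_j*a-x_ja$ is zero. For $i<j$, the inductive hypothesis gives
\[
  x_j*(x_ia)=x_j*(x_i*a)=x_i*(x_j*a)=x_i(x_j*a),
\]
so $D_j(x_ia)=x_iD_j(a)$. Since $D_j$ kills $1$ and $S_j$, it follows that
\[
  D_j(A)=D_j(I_{j-1})\subseteq I_{j-1}D_j(A).
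\]
Iterating, we get $D_j(A)\subseteq I_{j-1}^{\,t}$ for every $t$. But $I_{j-1}$ is nilpotent, so $D_j=0$.

Thus multiplication by each $x_j$ is the same operator for both structures. Hence each monomial in the $x_j$ is the same element for both structures, and multiplication by it is the same operator. These monomials span $A$.
\end{proof}

\subsection{Local algebras}
\label{S:local}

In this subsection $k$ is algebraically closed.

\begin{definition}
A \defi{type} of rank $n$ is a sequence $w$ of integers $0=w_0\le w_1\le\cdots\le w_e$ with $e\ge0$ and $1+e+w_e=n$. For such a sequence, define
\[
  P(w):=\sum_{j=1}^e (n-j-w_{j-1})\,w_j .
\]
\end{definition}

A type is determined by the subset $\{j+w_j : 1\le j\le e\}$ of $\{1,\ldots,n\}$, so there are at most $2^n$ types of rank $n$.

Let $A$ be a local $k$-algebra of rank $n$, with maximal ideal $\mm$. Take any $x_1,\ldots,x_e\in\mm$ whose images form a basis of $\mm/\mm^2$. Since $\mm$ is nilpotent, they generate $\mm$ as an ideal and $A$ as an algebra. Put
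\[
  I_j:=(x_1,\ldots,x_j), \qquad w_j:=\dim \mm I_j .
\]
Then $\mm I_e=\mm^2$, so $w$ is a type of rank $n$. Choose a basis $y_1,\ldots,y_{w_e}$ of $\mm^2$ whose first $w_j$ members span $\mm I_j$, for each $j$. We call
\[
  1,\ x_1,\ldots,x_e,\ y_1,\ldots,y_{w_e}
\]
an \defi{adapted basis} of type $w$.

Let $X_w\subseteq\frakB_{n,k}(k)$ be the set of based local algebras whose basis is adapted of type $w$. It is cut out by the following conditions: the first basis vector is $1$; the others span a nilpotent ideal $\mm$ whose square lies in the span of the $y_\ell$; and $x_1\mm+\cdots+x_j\mm$ is the span of $y_1,\ldots,y_{w_j}$ for each $j$. These are polynomial equations and rank conditions, so $X_w$ is a locally closed subvariety (possibly empty or reducible).

\begin{proposition}
\label{P:parameters}
For every type $w$, we have $\dim X_w\le P(w)$.
\end{proposition}

\begin{proof}
For $1\le j\le e$, consider the set of basis vectors
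\begin{equation}
\label{E:Sj}
  S_j:=\{x_j,\ldots,x_e\}\cup\{y_\ell : w_{j-1}<\ell\le w_e\}.
\end{equation}
It has $n-j-w_{j-1}$ elements. In any algebra belonging to $X_w$, the basis vectors outside $S_j\cup\{1\}$ lie in $I_{j-1}$, so $S_j$ and $1$ span $A/I_{j-1}$. For $v\in S_j$, the product $x_jv$ lies in $\mm I_j$, so it is given by its coefficients on $y_1,\ldots,y_{w_j}$. Taking these coefficients for all $j$ and all $v\in S_j$ defines a coordinate projection $X_w\to\Aff^{P(w)}_k$. By Lemma~\ref{L:determined}, it is injective.
\end{proof}

\begin{lemma}
\label{L:inequality}
For every type $w$ of rank $n$, we have $P(w)\le\frac{2}{27}n^3+n^2$.
\end{lemma}

\begin{proof}
We may assume that $e\ge1$. Put $u_j:=n-j-w_j>0$. Then
\[
  P(w)=\sum_{j=1}^e u_jw_j+\sum_{j=1}^e (w_j-w_{j-1})w_j ,
\]
and the second sum is at most $w_e^2\le n^2$. Let $\bar u$ and $\bar w$ be the averages of $u_1,\ldots,u_e$ and $w_1,\ldots,w_e$. The $u_j$ decrease and the $w_j$ do not, so $\sum_{i,j}(u_i-u_j)(w_i-w_j)\le0$. Expanding gives Chebyshev's inequality $\sum_j u_jw_j\le e\bar u\bar w$. Finally, $\frac e2+\bar u+\bar w=n-\frac12$, so the inequality of arithmetic and geometric means gives
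\[
  e\bar u\bar w=2\cdot\frac e2\cdot\bar u\cdot\bar w\le 2\Bigl(\frac n3\Bigr)^3 . \qedhere
\]
\end{proof}

\subsection{Arbitrary algebras of finite rank}

\begin{theorem}
\label{T:main}
For every field $k$ and every $n\ge1$,
\[
  \frac{2}{27}n^3-\frac13 n^2 \;\le\; \dim \frakB_{n,k} \;\le\; \frac{2}{27}n^3+2n^2 .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{L:lower} gives the first inequality. For the second, we may assume that $k$ is algebraically closed, since extending the field preserves dimension. Given types $w^{(1)},\ldots,w^{(t)}$ whose ranks $n_1,\ldots,n_t$ add up to $n$, there is a morphism
\begin{equation}
\label{E:cover}
  \GL_n\times X_{w^{(1)}}\times\cdots\times X_{w^{(t)}}\longrightarrow\frakB_{n,k}
\end{equation}
that forms the product of $t$ based algebras and then changes the basis. Every rank-$n$ algebra is a product of local algebras, and each factor has an adapted basis. So the images of these finitely many morphisms cover $\frakB_{n,k}(k)$. By Proposition~\ref{P:parameters} and Lemma~\ref{L:inequality}, each source has dimension at most
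\[
  n^2+\sum_{i=1}^t\Bigl(\frac{2}{27}n_i^3+n_i^2\Bigr)\le\frac{2}{27}n^3+2n^2. \qedhere
\]
\end{proof}

\begin{remark}
The closest predecessor of Lemma~\ref{L:determined} is \cite[Proposition~10.5]{Poonen}, which is modeled on \cite{Sims}. It too recovers a multiplication table from a part of it, by moving a generator past earlier ones. The flag used there consists of the subspaces $\langle x_1,\ldots,x_j\rangle^2$ of $\mm^2/\mm^3$, for specially chosen $x_i$. The simplification here comes from using the ideals $\mm I_j$ instead, because they control both the number of products to be recorded and the space in which those products lie.
\end{remark}

\section{Finite commutative rings}
\label{S:rings}

Let $q$ be a power of a prime $p$. In this section $\Lambda$ is either $\F_q$ or the unramified extension of $\Z_p$ with residue field $\F_q$. A $\Lambda$-module has length $n$ if and only if it has order $q^n$. By working directly over $\Lambda$, we avoid the reduction from rings to $\F_p$-algebras in \cite[Lemma~11.1]{Poonen}, whose proof is known to be flawed (see \cite{BM}).

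\begin{proposition}
\label{P:local rings}
Up to isomorphism, there are at most $4^nq^{\frac{2}{27}n^3+2n^2}$ local $\Lambda$-algebras of order $q^n$ with residue field $\F_q$.
\end{proposition}

\begin{proof}
Let $A$ be such an algebra, with maximal ideal $\mm$. Lift an $\F_q$-basis of $\mm/\mm^2$ to $x_1,\ldots,x_e$. Since $A=\Lambda\cdot1+\mm$ and $\mm$ is nilpotent, the $x_j$ generate $A$ as a $\Lambda$-algebra. Let $I_j=(x_1,\ldots,x_j)$, and let $w_j$ be the length of $\mm I_j$. Then $w$ is a type of rank $n$. Refine the chain of the $\mm I_j$ to a composition series of the $\Lambda$-module $\mm^2$, and lift a generator of each successive quotient. This gives elements $y_1,\ldots,y_{w_e}$ whose first $w_j$ members span $\mm I_j$ over $\Lambda$, for each $j$. The $n$ elements $1$, $x_j$, $y_\ell$ span $A$ over $\Lambda$.

Define $S_j$ by \eqref{E:Sj}. By Lemma~\ref{L:determined}, the following successive choices determine $A$ up to isomorphism.
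\begin{enumerate}
\item The underlying $\Lambda$-module. It is a direct sum of cyclic modules, whose lengths form a partition of $n$, so there are at most $2^n$ choices.
\item The type $w$, with at most $2^n$ choices.
\item The elements $1$, $x_j$, $y_\ell$ of the module, with at most $q^{n^2}$ choices.
\item The products $x_jv$ for $1\le j\le e$ and $v\in S_j$. Each lies in the span of $y_1,\ldots,y_{w_j}$, which has order $q^{w_j}$, so there are at most $q^{P(w)}$ choices.
\end{enumerate}
Now apply Lemma~\ref{L:inequality}.
\end{proof}

\begin{theorem}
\label{T:rings}
The number of isomorphism classes of rank-$n$ $\F_q$-algebras is $q^{\frac{2}{27}n^3+O(n^2)}$, and the number of isomorphism classes of rings of order $p^n$ is $p^{\frac{2}{27}n^3+O(n^2)}$.
\end{theorem}

\begin{proof}
A ring of order $p^n$ is a $\Z_p$-algebra in a unique way, so in both cases we are counting $\Lambda$-algebras of order $q^n$. For the lower bound, apply Lemma~\ref{L:lower} over $\F_q$: each isomorphism class occurs at most $\#\GL_n(\F_q)\le q^{n^2}$ times among the $A_\beta$.

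For the upper bound, put $F(n):=\frac{2}{27}n^3+2n^2$. Suppose that a local $\Lambda$-algebra of order $q^n$ has residue field $\F_{q^f}$. Then $f\mid n$, and Hensel's lemma makes it an algebra over the unramified extension of $\Lambda$ of degree $f$ (which is $\F_{q^f}$ if $\Lambda=\F_q$). Proposition~\ref{P:local rings}, applied over these extensions, bounds the number of local $\Lambda$-algebras of order $q^n$ by
\[
  \sum_{f\mid n}4^{n/f}q^{fF(n/f)}\le 8^nq^{F(n)} .
\]
Every finite algebra is a product of local ones. There are fewer than $2^n$ ways to write $n$ as an ordered sum of positive integers $n_i$, and for each of them $\sum F(n_i)\le F(n)$. So the total number is at most $16^nq^{F(n)}\le q^{F(n)+4n}$.
\end{proof}

\begin{corollary}
For $N\ge2$, the number of isomorphism classes of rings of order at most $N$ is $2^{\frac{2}{27}L^3+O(L^2)}$, where $L=\log_2N$.
\end{corollary}

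\begin{proof}
The rings of order $2^{\lfloor L\rfloor}$ give the lower bound. A ring of order $M=\prod p^{n_p}\le N$ is a product of rings of orders $p^{n_p}$. Put $L_p:=n_p\log_2p$, so that $n_p\le L_p$ and $\sum L_p\le L$. By Theorem~\ref{T:rings}, the base-$2$ logarithm of the number of rings of order $M$ is at most $\sum_p\bigl(\frac{2}{27}L_p^3+CL_p^2\bigr)\le\frac{2}{27}L^3+CL^2$ for an absolute constant $C>0$. Summing over $M$ adds at most $L$ to this bound.
\end{proof}

\section{Hilbert schemes of points}
\label{S:Hilbert}

Let $\Hilb_n(\Aff^d)_k$ be the Hilbert scheme parameterizing ideals of colength $n$ in a polynomial ring in $d$ variables over $k$. Its dimension is determined in \cite[Theorem~12.2]{Poonen} up to $O(n^{8/3})$ when $d\ge n/2$, and only a lower bound is given there for smaller $d$. We treat all $d$ by applying Proposition~\ref{P:parameters} with the first few generators well chosen.

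The next lemma is a weak form of the quadratic case of the theorem of Eakin and Sathaye on reductions of ideals \cite{ES}. We prove it by a standard maximal rank argument (compare \cite{Flanders}).

\begin{lemma}
\label{L:reduction}
Let $V$ and $W$ be finite-dimensional vector spaces over an infinite field. Let $(z,v)\mapsto zv$ be a symmetric bilinear map $V\times V\to W$ whose values span $W$. If $s\ge0$ is an integer with $\dim W\le s(s+1)/2$, then $W=z_1V+\cdots+z_sV$ for some $z_1,\ldots,z_s\in V$.
\end{lemma}

\begin{proof}
Use induction on $s$, the case $s=0$ being trivial. Choose $z\in V$ with $\delta:=\dim zV$ as large as possible. It suffices to show that $\dim W/zV\le s(s-1)/2$, since the inductive hypothesis then applies to $V\times V\to W/zV$. This is clear if $\delta\ge s$, so suppose that $\delta\le s-1$.

Let $K=\{v\in V: zv=0\}$. We claim that $z'v\in zV$ for all $z'\in V$ and $v\in K$. Suppose that this fails for some $z'$ and $v$, and let $zv_1,\ldots,zv_\delta$ be a basis of $zV$. The vectors
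\[
  (z+tz')v_1,\ \ldots,\ (z+tz')v_\delta,\ z'v
\]
are independent for $t=0$, and hence for some scalar $t\ne0$. They all lie in $(z+tz')V$, because $(z+tz')v=tz'v$. This contradicts the maximality of $\delta$.

By the claim, $W/zV$ is a quotient of $\Sym^2(V/K)$, whose dimension is $\delta(\delta+1)/2\le s(s-1)/2$.
\end{proof}

\begin{corollary}
\label{C:good type}
Let $k$ be algebraically closed, and let $A$ be a local $k$-algebra of rank $n$ with $\dim\mm/\mm^2=e$. Then $A$ has an adapted basis whose type $w$ satisfies
\[
  P(w)\le\frac12e^2(n-e)+\bigl\lceil\sqrt{2n}\,\bigr\rceil n^2 .
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:reduction} with $V=\mm/\mm^2$, $W=\mm^2/\mm^3$ and $s=\lceil\sqrt{2n}\,\rceil$. Extend a basis of the span of $z_1,\ldots,z_s$ to a basis of $V$, and lift it to $x_1,\ldots,x_e$. For $s\le j\le e$ we have $\mm I_j+\mm^3=\mm^2$, so $\mm I_j=\mm^2$ by Nakayama's lemma. Hence for $j>s$ the $j$th term of $P(w)$ is $(e-j+1)w_e$. These terms add up to at most $\frac12e(e-1)w_e\le\frac12e^2(n-e)$. There are at most $s$ other terms, each at most $n^2$.
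\end{proof}

\begin{theorem}
\label{T:Hilbert}
Let $n,d\ge1$. Put $\alpha:=\min(d/n,\,2/3)$ and $c:=\frac12\alpha^2(1-\alpha)$. Then for every field $k$,
\[
  \dim\Hilb_n(\Aff^d)_k=cn^3+nd+O(n^{5/2}).
\]
If $d\ge2n/3$, then $c=2/27$ and the error term can be replaced by $O(n^2)$.
\end{theorem}

\begin{proof}
We may assume that $k$ is algebraically closed. We first compare the two moduli spaces as in \cite[\S4]{Poonen}. Let $U\subseteq\frakB_{n,k}\times\Aff_k^{nd}$ be the locus of based algebras with a $d$-tuple of algebra generators. It is open, since a tuple generates if and only if some $n$ monomials in it have nonzero determinant. So its projection $B\subseteq\frakB_{n,k}$, the locus of algebras that can be generated by $d$ elements, is open too. The fibers of $U\to B$ are nonempty open subsets of $\Aff^{nd}$. Forgetting the basis gives a surjective morphism $U\to\Hilb_n(\Aff^d)_k$ whose fibers are copies of $\GL_n$. Therefore
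\[
  \dim\Hilb_n(\Aff^d)_k=\dim B+nd-n^2 ,
\]
and it remains to estimate $\dim B$.

For the lower bound, take $e=\lfloor\alpha n\rfloor\le d$ and $r=n-1-e$, so that $re(e+1)/2=cn^3+O(n^2)$. If $r\le e(e+1)/2$, then the values of a general $\beta$ in Lemma~\ref{L:lower} span $k^r$, so $A_\beta$ is generated by $e$ elements. Hence $\dim B\ge cn^3-O(n^2)$. If $r>e(e+1)/2$, then $cn^3=O(n^2)$, and the same bound holds because $B$ is nonempty: it contains $k[x]/(x^n)$.

If $d\ge2n/3$, the upper bound follows from Theorem~\ref{T:main}. In general, write an algebra in $B$ as a product of local algebras, with ranks $n_i$ and embedding dimensions $e_i$. Each factor is generated by $d$ elements, so $E:=\max e_i$ is at most $d$. The types $w^{(i)}$ supplied by Corollary~\ref{C:good type} satisfy
\[
  \sum_iP(w^{(i)})\le\frac12E^2\sum_i(n_i-e_i)+O(n^{5/2})\le\frac12E^2(n-E)+O(n^{5/2}).
\]
The function $t^2(1-t)$ increases on $[0,2/3]$ and decreases on $[2/3,1]$, so $\frac12E^2(n-E)\le cn^3$. By Proposition~\ref{P:parameters}, $B$ is therefore covered by the images of finitely many morphisms \eqref{E:cover} whose sources have dimension at most $cn^3+O(n^{5/2})$.
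\end{proof}

\begin{remark}
The exponent $5/2$ cannot be lowered if the estimate is to hold for all $d$. To see this, take $d=\lfloor\sqrt n\rfloor$, so that $cn^3+nd=O(n^2)$, and let $\mm$ be the ideal of the origin in $\Aff^d$. As in Iarrobino's construction \cite{Iarrobino}, consider the ideals of colength $n$ between $\mm^4$ and $\mm^3$. For large $n$ they form a Grassmannian of dimension $r\bigl(\binom{d+2}{3}-r\bigr)$, where $r=n-\binom{d+2}{2}$. This dimension is asymptotic to $n^{5/2}/12$.
\end{remark}

\end{document}
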